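\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[The $\partial\bar{\partial}$-lemma for Clemens manifolds]{A direct proof of the $\partial\bar{\partial}$-lemma for Clemens manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Friedman's theorem on the $\partial\dbar$-lemma for smoothings of a Calabi-Yau threefold contracted along $(-1,-1)$-curves. It applies to every small smoothing, and it also yields Li's theorem on the Hodge-Riemann inequalities. In place of the limiting mixed Hodge structure, we use a pointwise inequality for an explicit $3$-form on an affine quadric.
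\end{abstract}
\maketitle

\section*{Introduction}

A construction of Clemens, worked out in \cite{F86}, turns Calabi-Yau threefolds into complex manifolds which need not be K\"ahler. One starts with disjoint smooth rational curves $C_1,\dots,C_r$ with normal bundle $\cO_{\Pee^1}(-1)^{\oplus 2}$ in a Calabi-Yau threefold $X$, and contracts them to get a threefold $\Xbar$ with ordinary double points. If the classes $[C_i]$ satisfy a linear relation in which every coefficient is nonzero, then $\Xbar$ can be smoothed. When the classes also span $H^4(X;\C)$, the smoothings have $b_2=0$ and are known as \textsl{Clemens manifolds}.

Friedman \cite{F19} proved that a general small smoothing of $\Xbar$ satisfies the $\partial\dbar$-lemma. His theorem does not need the $[C_i]$ to span, and it allows $X$ to be non-K\"ahler as long as the $\partial\dbar$-lemma holds for $X$. Li \cite{Li} then showed, for Clemens manifolds, that the conclusion holds for all small smoothings and that the Hodge structure on $H^3$ is polarized. Chen \cite{Chen}, Lee \cite{Lee} and Sano \cite{Sano} have extended these results to other degenerations; in particular, \cite{Chen} covers ordinary double points in every dimension. All of these proofs pass to a semistable model and use Steenbrink's limiting mixed Hodge structure. It is needed twice: for the degeneration of the Hodge-de Rham spectral sequence of the smoothing, and, together with the monodromy, for the asymptotics of the Hodge filtration.

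Our aim is to prove Friedman's theorem, with his hypotheses and for all small smoothings, by a calculation with differential forms. There is no semistable model, mixed Hodge structure or monodromy, and no induction on the number of curves. Let $n$ be the dimension of the deformation space of $\Xbar$. On a smooth fiber, the holomorphic $3$-form and its first derivatives give $n+1$ classes in $F^2H^3$, and we show that no nontrivial combination $[\alpha]$ of them is real. A real class has $\int\sqrt{-1}\,\alpha\wedge\bar\alpha=0$. In a direction which smooths a double point, however, this integral tends to $-\infty$. A limit of real classes must therefore come from a direction which preserves the double points, and it then gives a nonzero real class in $F^2H^3(X)$, which is impossible. It follows that $b_3\geq 2n+2$, and this bound also forces the spectral sequence to degenerate. Apart from general facts of complex geometry, we quote only the deformation theory of $\Xbar$ (Theorem~\ref{defthm}), which is the starting point of \cite{F19} and \cite{Li} as well.

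Several ingredients come from earlier work. Friedman \cite{F19} also spans $F^2$ by derivatives of the holomorphic form and reduces the problem to $F^2\cap\overline{F}^2=0$. The vector field $\xi$ along which we differentiate is the velocity of a standard map from the quadric cone to its smoothing. The corresponding variation of the $3$-form appears in Collins' notes \cite[\S4]{Collins}, where, following ideas of Tian, Kontsevich and Rollenske-Thomas, it is used to show that the relation among the $[C_i]$ is necessary. Lifting vector fields orthogonally to the fibers is a familiar device in Weil-Petersson geometry \cite{Schumacher}, and the divergence that we exploit is that of the Weil-Petersson metric at a conifold point (cf.\ \cite{CGH}). What is added here is that the divergence and its sign follow from a local inequality which needs no Hodge theory on the smoothing, and that this suffices to establish the Hodge decomposition.

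Section 1 gives a criterion for the $\partial\dbar$-lemma. In Section 2 we construct the forms $\alpha$ and study them on the singular fiber. Section 3 contains the estimate and the main theorem, Theorem~\ref{main}. The Hodge-Riemann inequalities are deduced in Section 4.

\section{A preliminary criterion}

Compact complex manifolds are assumed to be connected. For such a manifold $Y$, we write $h^{p,q}=\dim H^q(Y;\Omega^p_Y)$. The subspace $F^p=F^pH^k(Y)$ of $H^k(Y;\C)$ consists of the classes of closed forms whose components have type $(a,k-a)$ with $a\geq p$.

\begin{definition}
The manifold $Y$ \textsl{satisfies the $\partial\dbar$-lemma} if every $d$-exact form which is killed by both $\partial$ and $\dbar$ lies in the image of $\partial\dbar$.
\end{definition}

We use the characterization of Deligne-Griffiths-Morgan-Sullivan \cite[(5.21)]{DGMS}:

\begin{theorem}\label{dgms}
A compact complex manifold $Y$ satisfies the $\partial\dbar$-lemma if and only if its Hodge-de Rham spectral sequence degenerates at $E_1$ and $H^k(Y;\C)=F^p\oplus\overline{F}^{k-p+1}$ for all $k$ and $p$. \qed
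\end{theorem}

For a $3$-form $\alpha$ on a complex threefold, define the real $6$-form
$$\Theta(\alpha)=\sqrt{-1}\,\alpha\wedge\bar\alpha.$$
It is positive if $\alpha$ is a nowhere vanishing form of type $(3,0)$. If $Y$ is a compact threefold and $\alpha$ is closed with real cohomology class, then $\int_Y\Theta(\alpha)=0$, because the cup product on $H^3$ is alternating.

The following is a variant of \cite[Corollary 1.6]{F19} in which degeneration is part of the conclusion.

\begin{lemma}\label{criterion}
Let $Y$ be a compact complex threefold with $K_Y\cong\cO_Y$, $h^{0,1}=h^{0,2}=h^{2,0}=0$ and $h^{2,1}\leq n$. Let $P\colon\C^{n+1}\to F^2H^3(Y)$ be a linear map such that $P(u)$ is real only for $u=0$. Then $Y$ satisfies the $\partial\dbar$-lemma, and $P$ is an isomorphism.
\end{lemma}

\begin{proof}
A holomorphic $1$-form $\varphi$ is closed, since $h^{2,0}=0$. As $h^{0,1}=0$, we can write $\bar\varphi=\dbar g$. Then $\partial\dbar g=0$, so $g$ is constant by the maximum principle. Hence $h^{1,0}=0$. By Serre duality, $h^{p,q}=0$ unless $p=q$ or $p+q=3$.

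The $\R$-linear map $u\mapsto\operatorname{Im}P(u)$ embeds $\C^{n+1}$ in $H^3(Y;\R)$. Therefore
$$2n+2\leq b_3(Y)\leq\sum_{p+q=3}h^{p,q}=2+2h^{2,1}\leq 2n+2.$$
Equality holds throughout, so all differentials of the spectral sequence into or out of total degree $3$ vanish. There are no other terms of odd total degree, and hence the spectral sequence degenerates at $E_1$.

On $H^{2k}$ we have $F^k=H^{2k}$ and $F^{k+1}=0$, so it remains to check the condition of Theorem~\ref{dgms} on $H^3$. Here $\dim F^2=n+1$, and the injective map $P$ is an isomorphism. The space $F^2\cap\overline{F}^2$ is spanned by real classes, so it is zero, and $H^3=F^2\oplus\overline{F}^2$. Finally, $F^3$ is spanned by the class of a holomorphic volume form $\omega$. Cup product with $[\omega]$ kills the hyperplane $F^1$, for reasons of type, and does not kill $[\bar\omega]$. Thus $H^3=F^1\oplus\overline{F}^3$, and by conjugation $H^3=F^3\oplus\overline{F}^1$.
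\end{proof}

\section{The semi-universal family}

\subsection{Notation}
Throughout, $X$ is a compact complex threefold satisfying the $\partial\dbar$-lemma, with $K_X\cong\cO_X$ and $H^j(X;\cO_X)=H^0(X;\Omega^j_X)=0$ for $j=1,2$. The curves $C_1,\dots,C_r\subseteq X$ are disjoint, smooth and rational, with normal bundle $\cO_{\Pee^1}(-1)^{\oplus2}$. Contracting them to ordinary double points $p_1,\dots,p_r$ gives $\Xbar$, and we set
$$U=X-\bigcup_iC_i=\Xbar-\{p_1,\dots,p_r\}.$$
The space $\Xbar$ is normal and Gorenstein with trivial dualizing sheaf. Its singularities are rational, so $H^j(\Xbar;\cO_{\Xbar})=0$ for $j=1,2$.

On $\C^4-\{0\}$, with $dz=dz_1\wedge\dots\wedge dz_4$ and $\iota$ denoting contraction, put
$$Q=\sum_jz_j^2,\qquad \xi=\frac{1}{2|z|^2}\sum_j\bar z_j\frac{\partial}{\partial z_j},\qquad \sigma=\iota_\xi\,dz,\qquad \kappa=\iota_\xi\,d\sigma.$$
Then $\xi(Q)=1$, so $dQ\wedge\sigma=dz$. Thus $\sigma$ restricts on each level set $Z_t=\{z\neq0:Q(z)=t\}$ to the usual holomorphic volume form, the residue of $dz/(Q-t)$.

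\subsection{The deformation space}\label{defspace}
Let $\pi\colon\cX\to S$ be the semi-universal deformation of $\Xbar$, with fibers $X_s$ and $X_0=\Xbar$. The map $\pi$ is proper and flat, and the Kodaira-Spencer map $T_0S\to\Ext^1(\Omega^1_{\Xbar},\cO_{\Xbar})$ is an isomorphism. We shrink $S$ about $0$ whenever convenient. Since $\{Q=t\}$ is the versal deformation of a double point, the $p_i$ have disjoint neighborhoods in $\cX$ which, after rescaling $z$, take the form
$$N_i=\{(z,s)\in\C^4\times S:|z|<2,\ Q(z)=t_i(s)\},$$
with $t_i$ holomorphic and $t_i(0)=0$. Let $\cX^\circ$ be obtained from $\cX$ by deleting the points of the $N_i$ where $z=0$, and let $X_s^\circ=X_s\cap\cX^\circ$. We may assume that $\pi$ is smooth on $\cX^\circ$. The smooth fibers are then those over
$$S^*=\{s\in S:t_1(s)\cdots t_r(s)\neq0\}.$$

\begin{theorem}\label{defthm}
{\rm(i)} The germ $(S,0)$ is smooth.

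\smallskip\noindent
{\rm(ii)} If $\sum_im_i[C_i]=0$ in $H^4(X;\C)$ with every $m_i\neq0$, then there is a $v\in T_0S$ such that $dt_i(v)\neq0$ for every $i$. \qed
\end{theorem}

Part (i) is the unobstructedness theorem of Tian \cite{Tian}, Kawamata \cite{Kawamata} and Ran \cite{Ran}. For the version assuming only the $\partial\dbar$-lemma on $X$, see \cite{Tian}, and also \cite[Remark 4.5]{FL} or \cite[Theorem 1.6]{F25}. Part (ii) is the first order calculation of \cite[\S4]{F86}.

From now on $S$ is a ball in $\C^n$. As $H^1(\Xbar;\cO_{\Xbar})=0$, the base change theorem \cite[Chapter III]{BS} extends a generator of the dualizing sheaf of $\Xbar$ to a generator $\omega$ of the relative dualizing sheaf. It restricts to a holomorphic volume form $\omega_s$ on each $X_s^\circ$. On $N_i$ we have $\omega=f_i\sigma$ along the fibers, with $f_i$ a holomorphic function of $(z,s)$. After shrinking and rescaling once more, $f_i$, $1/f_i$ and the first derivatives of $f_i$ and $t_i$ are bounded on $\{|z|<2\}\times S$.

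\begin{lemma}\label{numbers}
For all small $s\in S^*$, the fiber $X_s$ is connected, has trivial canonical bundle, and satisfies $h^{0,1}=h^{0,2}=h^{2,0}=0$ and $h^{2,1}\leq n$.
\end{lemma}

\begin{proof}
The form $\omega_s$ trivializes the canonical bundle. Grauert's semicontinuity theorem \cite[Chapter III]{BS}, applied to $\cO_{\cX}$, gives $h^{0,0}=1$ and $h^{0,1}=h^{0,2}=0$. It also applies to $\Omega^1_{\cX/S}$. Indeed, on $N_i$ this sheaf is the cokernel of the map $dQ\colon\cO\to\cO^4$, which is injective on every fiber, and so it is flat over $S$. By Serre duality on $\Xbar$ \cite{RR},
$$H^q(\Xbar;\Omega^1_{\Xbar})^*\cong\Ext^{3-q}(\Omega^1_{\Xbar},\cO_{\Xbar}).$$
For $q=2$ this space has dimension $n$. For $q=3$ it embeds in $H^0(U;T_U)$, which by Hartogs' theorem equals $H^0(X;T_X)\cong H^0(X;\Omega^2_X)=0$. Hence $X_s$ has $h^{2,1}=h^{1,2}\leq n$ and $h^{2,0}=h^{1,3}=0$.
\end{proof}

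\subsection{Differentiating the holomorphic form}
Regard $v\in\C^n$ as a constant vector field of type $(1,0)$ on $S$, and write $\tau_i=v(t_i)$, a function of $s$ and $v$. The field $v+\tau_i\xi$ kills $Q-t_i$, so it is a lift of $v$ to $N_i\cap\cX^\circ$. Using a partition of unity, choose $C^\infty$ lifts $V_v$ of type $(1,0)$ on all of $\cX^\circ$, depending linearly on $v$, such that
$$V_v=v+\tau_i\xi\qquad\text{on }N_i\cap\{0<|z|\leq1\}.$$
The Lie derivative $L_{V_v}$ commutes with $d$ and kills the forms $ds_a$ and $d\bar s_a$. It therefore acts on forms along the fibers and commutes with the fiberwise differential. For $u=(\lambda,v)\in\C\times\C^n$, we obtain a closed $3$-form
$$\alpha_{s,u}=(\lambda\omega+L_{V_v}\omega)|_{X_s^\circ},$$
which is linear in $u$ and varies smoothly over $\cX^\circ$.

In local holomorphic coordinates $(x_1,x_2,x_3,s)$ on $\cX^\circ$, write $V_v=v+\sum_jV^j\partial/\partial x_j$. Since $L_{V_v}dx_j=dV^j$, the form $\alpha_{s,u}$ has components of types $(3,0)$ and $(2,1)$ only, and
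\begin{equation}\label{type}
\alpha_{s,u}^{2,1}=\sum_j\dbar V^j\wedge\iota_{\partial/\partial x_j}\omega_s.
\end{equation}
In particular, for $s\in S^*$ there is a linear map
$$P_s\colon\C^{n+1}\to F^2H^3(X_s),\qquad P_s(u)=[\alpha_{s,u}].$$
On $N_i\cap\{0<|z|\leq1\}$, Cartan's formula and $\iota_\xi\sigma=0$ give $L_{V_v}\sigma=\tau_i\kappa$. There we have
\begin{equation}\label{local}
\alpha_{s,u}=\bigl(\lambda f_i+v(f_i)+\tau_i\,\xi(f_i)\bigr)\sigma+\tau_if_i\,\kappa.
\end{equation}

\subsection{The singular fiber}
The directions which preserve all of the double points to first order give the subspace
$$E=\{(\lambda,v)\in\C^{n+1}:\tau_i(0,v)=0\text{ for all }i\}.$$

\begin{lemma}\label{central}
For $u\in E$, the form $\alpha_{0,u}$ extends from $U$ to a closed $C^\infty$ form on $X$. Taking its class defines an injective map $P_0\colon E\to F^2H^3(X)$.
\end{lemma}

\begin{proof}
By \eqref{local}, $\alpha_{0,u}$ is a holomorphic $3$-form in a punctured neighborhood of $p_i$. It extends across $C_i$ by Hartogs' theorem. Likewise $\omega_0$ extends to a holomorphic volume form on $X$.

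Suppose that $P_0(u)=0$, where $u=(\lambda,v)$. The spectral sequence of $X$ degenerates, so $F^2/F^3=H^1(X;\Omega^2_X)$ and $\alpha_{0,u}^{2,1}$ is $\dbar$-exact. We can thus write $\alpha_{0,u}^{2,1}=\dbar(\iota_W\omega_0)$ for a $C^\infty$ vector field $W$ of type $(1,0)$ on $X$. By \eqref{type}, $V_v-W$ is a holomorphic section of $T_{\cX^\circ}|_U$ lifting $v$. Since $\Xbar$ is normal, this section extends to a homomorphism $\Omega^1_{\cX}|_{\Xbar}\to\cO_{\Xbar}$. But the conormal sequence of $\Xbar$ in $\cX$ gives an exact sequence
$$\Hom(\Omega^1_{\cX}|_{\Xbar},\cO_{\Xbar})\to T_0S\to\Ext^1(\Omega^1_{\Xbar},\cO_{\Xbar}),$$
whose second arrow is the Kodaira-Spencer isomorphism. Hence $v=0$. Then $\lambda[\omega_0]=0$, and so $\lambda=0$.
\end{proof}

\section{The estimate at a double point}

\subsection{The local model}
Let $\mu=\Theta(\sigma)$, a positive volume form on each $Z_t$. The proof rests on the following inequality.

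\begin{lemma}\label{pointwise}
For all $t,a,b\in\C$, at every point of $Z_t$,
$$\Theta(a\sigma+b\kappa)\leq\left(2|a|^2-\frac{|b|^2}{4|z|^4}\right)\mu.$$
\end{lemma}

\begin{proof}
Put $\rho=|z|^2$ and $e=\overline{Q}/\rho$, so that $|e|\leq1$ and $\xi(\rho)=e/2$. Let $D=\sum_jd\bar z_j\wedge\iota_{\partial/\partial z_j}$ be the derivation which replaces $dz_j$ by $d\bar z_j$. From the definition of $\sigma$,
$$d\sigma=-\frac{d\rho}{\rho}\wedge\sigma+\frac{1}{2\rho}D(dz).$$
Since $\iota_\xi$ commutes with $D$ and kills $\sigma$, it follows that $2\rho\kappa=-e\sigma+D\sigma$.

Everything is invariant under $SO(4,\R)$. Rotating the real and imaginary parts of $z$ into the last two coordinates, we may work at a point $z=(0,0,z_3,z_4)$. There
$$\sigma=dz_1\wedge dz_2\wedge\eta,\qquad\eta=\frac{\bar z_3\,dz_4-\bar z_4\,dz_3}{2\rho}.$$
On the tangent space to $Z_t$ we have $z_3\,dz_3+z_4\,dz_4=0$, so that $dz_3=-2z_4\eta$ and $dz_4=2z_3\eta$. Hence $D\eta=(\bar z_3\,d\bar z_4-\bar z_4\,d\bar z_3)/2\rho$ restricts to $e\bar\eta$. With $b'=b/2\rho$, the restriction of $a\sigma+b\kappa$ is therefore
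$$(a-eb')\,dz_1\wedge dz_2\wedge\eta+b'\bigl(d\bar z_1\wedge dz_2\wedge\eta+dz_1\wedge d\bar z_2\wedge\eta+e\,dz_1\wedge dz_2\wedge\bar\eta\bigr).$$
The wedge product of any one of these four monomials with the conjugate of another is zero. The value of $\Theta$ is $\mu$ on the first and $-\mu$ on each of the other three. Thus
\begin{align*}
\Theta(a\sigma+b\kappa)&=\bigl(|a-eb'|^2-(2+|e|^2)|b'|^2\bigr)\mu\\
&\leq\bigl(2|a|^2-(2-|e|^2)|b'|^2\bigr)\mu\leq\bigl(2|a|^2-|b'|^2\bigr)\mu.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{volume}
There is a constant $M$ such that, for all $t\in\C$ and $\varepsilon>0$,
$$\int_{Z_t\cap\{|z|\leq\varepsilon\}}\mu\leq M\varepsilon^4,\qquad\text{whereas}\qquad\int_{Z_0\cap\{|z|\leq\varepsilon\}}\frac{\mu}{|z|^4}=+\infty.$$
\end{lemma}

\begin{proof}
Let $m(t)$ be the volume of $Z_t\cap\{\frac12<|z|\leq1\}$. Then $m(0)>0$, and $m$ is bounded because $Q$ is a submersion near the compact set $\{\frac12\leq|z|\leq1\}$. The dilation $z\mapsto Rz$ multiplies $\sigma$ by $R^2$, so the shell $Z_t\cap\{R/2<|z|\leq R\}$ has volume $R^4m(t/R^2)$. Summing over $R=2^{-k}\varepsilon$, $k\geq0$, gives the first statement. Each of these shells contributes at least $m(0)$ to the second integral.
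\end{proof}

\subsection{The main estimate}
Let $\Sigma$ be the unit sphere in $\C^{n+1}$.

\begin{theorem}\label{estimate}
The integral
$$I(s,u)=\int_{X_s^\circ}\Theta(\alpha_{s,u})$$
defines an upper semicontinuous function $I\colon S\times\Sigma\to[-\infty,\infty)$. If $u\notin E$, then $I(0,u)=-\infty$.
\end{theorem}

Before giving the proof, we derive the consequence that we need.

\begin{corollary}\label{noreal}
For all small $s\in S^*$, the class $P_s(u)$ is real only for $u=0$.
\end{corollary}

\begin{proof}
Otherwise there are $s_k\to0$ in $S^*$ and $u_k\in\Sigma$ with $P_{s_k}(u_k)$ real. We may assume that $u_k\to u\in\Sigma$. Since $I(s_k,u_k)=0$, Theorem~\ref{estimate} gives $I(0,u)\geq0$, and hence $u\in E$.

The $C_i$ have real codimension $4$, so every class in $H_3(X;\R)$ is represented by a smooth cycle $\gamma$ in $U$. Near the support of $\gamma$ the submersion $\pi$ is differentiably a product, so $\gamma$ moves in a smooth family of cycles $\gamma_s$ in $X_s^\circ$. Then
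$$\int_\gamma\alpha_{0,u}=\lim_{k\to\infty}\int_{\gamma_{s_k}}\alpha_{s_k,u_k}\in\R.$$
Thus $P_0(u)$ is real, and lies in $F^2\cap\overline{F}^2\subseteq H^3(X;\C)$. This intersection is zero because $X$ satisfies the $\partial\dbar$-lemma. By Lemma~\ref{central}, $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimate}]
All constants below are independent of $(s,u)\in S\times\Sigma$. Write \eqref{local} as $\alpha_{s,u}=a\sigma+b\kappa$. Since $\xi$ has length $1/(2|z|)$, there is an $A>0$ with
$$|a|\leq A\left(1+\frac{|\tau_i|}{|z|}\right),\qquad|b|\geq\frac{|\tau_i|}{A}.$$
By Lemma~\ref{pointwise},
$$\Theta(\alpha_{s,u})\leq\left(4A^2+\frac{4A^2|\tau_i|^2}{|z|^2}-\frac{|\tau_i|^2}{4A^2|z|^4}\right)\mu.$$
For small $|z|$, half of the last term absorbs the middle one. So there are $c>0$ and $0<\delta\leq1$ such that
\begin{equation}\label{key}
\Theta(\alpha_{s,u})\leq\left(4A^2-c\,\frac{|\tau_i|^2}{|z|^4}\right)\mu\qquad\text{on }N_i\cap\{0<|z|\leq\delta\}.
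\end{equation}
The rest of $X_s^\circ$ is relatively compact in $X_s^\circ$. By Lemma~\ref{volume}, the positive part of $\Theta(\alpha_{s,u})$ is integrable, so $I$ is well defined. By the same lemma, $I(0,u)=-\infty$ as soon as some $\tau_i(0,v)\neq0$.

For $0<\varepsilon\leq\delta$, choose a continuous function $\chi_\varepsilon\colon\cX\to[0,1]$ which is $0$ on the sets $N_i\cap\{|z|\leq\varepsilon/2\}$ and $1$ outside the sets $N_i\cap\{|z|\leq\varepsilon\}$. Its support lies in $\cX^\circ$ and is proper over $S$, so
$$I_\varepsilon(s,u)=\int_{X_s^\circ}\chi_\varepsilon\,\Theta(\alpha_{s,u})$$
is continuous. By \eqref{key} and Lemma~\ref{volume},
$$I\leq I_\varepsilon+4rA^2M\varepsilon^4.$$
As $\varepsilon=2^{-k}\delta$ tends to $0$, the right side tends pointwise to $I$, by monotone convergence applied to the positive and negative parts of the integrand. Thus $I$ is an infimum of continuous functions, and is upper semicontinuous.
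\end{proof}

\subsection{The main theorem}
The following statement contains the main theorem of \cite[\S3.5]{F19}.

\begin{theorem}\label{main}
Let $X$ be a compact complex threefold satisfying the $\partial\dbar$-lemma, with $K_X\cong\cO_X$ and $H^j(X;\cO_X)=H^0(X;\Omega^j_X)=0$ for $j=1,2$. Let $\Xbar$ be the contraction of disjoint smooth rational curves $C_1,\dots,C_r$ with normal bundle $\cO_{\Pee^1}(-1)^{\oplus2}$, and suppose that
$$\sum_{i=1}^rm_i[C_i]=0\quad\text{in }H^4(X;\C),\qquad m_1\cdots m_r\neq0.$$
Then $\Xbar$ is smoothable, and every sufficiently small smoothing satisfies the $\partial\dbar$-lemma. More precisely, over a small enough neighborhood of $0$ in the semi-universal deformation space, the smooth fibers are those over the complement of a hypersurface, and the $\partial\dbar$-lemma holds for all of them.
\end{theorem}

\begin{proof}
By Theorem~\ref{defthm}, no $t_i$ vanishes identically on the ball $S$, so $S^*$ is the complement of a hypersurface. For small $s\in S^*$, Lemma~\ref{numbers} and Corollary~\ref{noreal} show that $X_s$ and $P_s$ satisfy the hypotheses of Lemma~\ref{criterion}.
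\end{proof}

\section{Concluding remarks}

Friedman asked in \cite{F19} whether the resulting Hodge structures are polarized, that is, whether the Hermitian form $\int\Theta$ is negative definite on $H^{2,1}=F^2\cap\overline{F}^1$. The answer is due to Li \cite{Li}, and to Chen \cite{Chen} when $X$ is not assumed to be projective. It too follows from Theorem~\ref{estimate}.

\begin{proposition}
In the situation of Theorem~\ref{main}, suppose that $\int_X\Theta$ is negative definite on $H^{2,1}(X)$. Then $\int_{X_s}\Theta$ is negative definite on $H^{2,1}(X_s)$ for all small $s\in S^*$.
\end{proposition}

The hypothesis holds if $X$ is K\"ahler, since $H^5(X;\C)=0$ makes all of $H^3(X;\C)$ primitive.

\begin{proof}
We have $F^2H^3(X)=\C[\omega_0]\oplus H^{2,1}(X)$ and $P_0(1,0)=[\omega_0]$, so $E'=P_0^{-1}(H^{2,1}(X))$ is a hyperplane in $E$. Choose a hyperplane $H\subseteq\C^{n+1}$ with $H\cap E=E'$. For $u\in H\cap\Sigma$ we have $I(0,u)<0$: this follows from the hypothesis and Lemma~\ref{central} if $u\in E$, and from Theorem~\ref{estimate} otherwise. By upper semicontinuity and compactness, $I(s,\cdot)<0$ on $H\cap\Sigma$ for all small $s$.

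For small $s\in S^*$, the map $P_s$ is an isomorphism by Lemma~\ref{criterion}. The Hermitian form on $F^2H^3(X_s)$ is thus negative definite on a hyperplane and positive on $[\omega_s]$, so it has signature $(1,n)$. It is then negative definite on the orthogonal complement of $[\omega_s]$, which is $H^{2,1}(X_s)$.
\end{proof}

\begin{remark}
The triviality of the canonical bundle and the smoothness of $S$ are what allow us to produce all of $F^2H^3(X_s)$ by differentiating a single form. For this reason the argument does not recover the results of \cite{Chen} on double points in other dimensions or on threefolds with nontrivial canonical bundle.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic Methods in the Global Theory of Complex Spaces}, Wiley, 1976.

\bibitem{CGH} P. Candelas, P. Green and T. H\"ubsch, \emph{Rolling among Calabi-Yau vacua}, Nuclear Phys. B \textbf{330} (1990), 49--102.

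\bibitem{Chen} K.-W. Chen, \emph{On the Hodge structures of global smoothings of normal crossing varieties}, arXiv:2404.19229.

\bibitem{Collins} T. Collins, \emph{An introduction to conifold transitions}, arXiv:2509.01002.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{F86} R. Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. \textbf{274} (1986), 671--689.

\bibitem{F19} R. Friedman, \emph{The $\partial\bar\partial$-lemma for general Clemens manifolds}, Pure Appl. Math. Q. \textbf{15} (2019), 1001--1028; arXiv:1708.00828.

\bibitem{F25} R. Friedman, \emph{Unobstructed deformations for singular Calabi-Yau varieties}, arXiv:2506.09857.

\bibitem{FL} R. Friedman and R. Laza, \emph{Higher Du Bois and higher rational singularities}, Duke Math. J. \textbf{173} (2024); arXiv:2205.04729.

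\bibitem{Kawamata} Y. Kawamata, \emph{Unobstructed deformations. A remark on a paper of Z. Ran}, J. Algebraic Geom. \textbf{1} (1992), 183--190.

\bibitem{Lee} T.-J. Lee, \emph{Finite distance problem on the moduli of non-K\"ahler Calabi-Yau $\partial\bar\partial$-threefolds}, arXiv:2404.19125.

\bibitem{Li} C. Li, \emph{Polarized Hodge structures for Clemens manifolds}, Math. Ann. \textbf{389} (2024); arXiv:2202.10353.

\bibitem{RR} J.-P. Ramis and G. Ruget, \emph{Complexe dualisant et th\'eor\`emes de dualit\'e en g\'eom\'etrie analytique complexe}, Publ. Math. IH\'ES \textbf{38} (1970), 77--91.

\bibitem{Ran} Z. Ran, \emph{Deformations of Calabi-Yau Kleinfolds}, in Essays on Mirror Manifolds, International Press, 1992, 451--457.

\bibitem{Sano} T. Sano, \emph{On Hodge structures of compact complex manifolds with semistable degenerations}, arXiv:2405.01291.

\bibitem{Schumacher} G. Schumacher, \emph{The curvature of the Petersson-Weil metric on the moduli space of K\"ahler-Einstein manifolds}, in Complex Analysis and Geometry, Plenum, 1993, 339--354.

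\bibitem{Tian} G. Tian, \emph{Smoothing $3$-folds with trivial canonical bundle and ordinary double points}, in Essays on Mirror Manifolds, International Press, 1992, 458--479.

\end{thebibliography}

\end{document}
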